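\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\he}{\hat\epsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hx}{\hat x}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title{A short proof of the Fyodorov--Strahov formula for ratios of
characteristic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fyodorov and Strahov expressed the average of a ratio of products of
characteristic polynomials, in a $\beta=2$ ensemble with arbitrary
weight, as a determinant of orthogonal polynomials and their Cauchy
transforms. We derive their formula from one partial fraction
expansion. Suitably normalized, the integrand for matrices of size $n$
splits into $n$ integrands of the same kind for size $n-1$. Induction
on $n$ then changes one row of the determinant at a time. The only
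determinant evaluation needed is Vandermonde's. No modified orthogonal
polynomials, Cauchy determinants or Andr\'eief integrations occur, and
the formula for pure products is proved along the way.
\end{abstract}

\section{Introduction}

The link between orthogonal polynomials and multiple integrals goes
back to Heine. Let $\nu$ be a positive measure on the real line with
finite moments and infinite support, for instance
$d\nu(t)=e^{-NV(t)}dt$, and let $\pi_k(t)=t^k+\ldots$ be its monic
orthogonal polynomials,
\begin{equation}
\int\pi_j(t)\pi_k(t)\,d\nu(t)=c_k^2\,\delta_{jk}.
\end{equation}
In the associated ensemble of $N\times N$ Hermitian matrices $H$, the
eigenvalues $\hx=(x_1,\ldots,x_N)$ have the probability distribution
\begin{equation}\label{law}
\frac{1}{Z_N}\,\Delta(\hx)^2\,d\nu(x_1)\cdots d\nu(x_N),\qquad
\Delta(\hx)=\prod_{i<j}(x_j-x_i).
\end{equation}
Heine's formula \cite{Sz} says that the characteristic polynomial
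$\Z(z)=\prod_i(z-x_i)$ has average $\pi_N(z)$. Br\'ezin and Hikami
\cite{BH} (see also Mehta and Normand \cite{MN}) extended it to
products of characteristic polynomials, whose average is given by a
determinant built from $\pi_N,\pi_{N+1},\ldots$

Fyodorov and Strahov \cite{FS} allowed denominators as well. For
$\he=(\epsilon_1,\ldots,\epsilon_M)$ with
$\operatorname{Im}\epsilon_j\neq0$ and
$\hmu=(\mu_1,\ldots,\mu_L)\in\mathbb{C}^L$, put
\begin{equation}
\K_N(\he,\hmu)=\left\langle
\frac{\Z(\mu_1)\cdots\Z(\mu_L)}{\Z(\epsilon_1)\cdots\Z(\epsilon_M)}
\right\rangle_H ,
\end{equation}
where the average is taken over (\ref{law}). Their theorem is that, for
$0\le M\le N$,
\begin{equation}\label{main}
\K_N(\he,\hmu)=
\frac{\prod_{j=N-M}^{N-1}\gamma_j}{\Delta^*(\he)\,\Delta(\hmu)}
\begin{vmatrix}
h_{N-M}(\epsilon_1)&\cdots&h_{N+L-1}(\epsilon_1)\\
\vdots&&\vdots\\
h_{N-M}(\epsilon_M)&\cdots&h_{N+L-1}(\epsilon_M)\\
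\pi_{N-M}(\mu_1)&\cdots&\pi_{N+L-1}(\mu_1)\\
\vdots&&\vdots\\
\pi_{N-M}(\mu_L)&\cdots&\pi_{N+L-1}(\mu_L)
\end{vmatrix},
\end{equation}
where\footnote{In \cite{FS} one symbol is used for both Vandermonde
factors. They must be read with opposite orientations. Equivalently,
one writes $\Delta(\he)$ and inserts the sign $(-1)^{M(M-1)/2}$, as in
\cite{BDS}.}
\begin{equation}
h_k(\epsilon)=\frac{1}{2\pi\ii}\int\frac{\pi_k(t)\,d\nu(t)}{t-\epsilon},
\qquad \gamma_k=-\frac{2\pi\ii}{c_k^2},\qquad
\Delta^*(\he)=\prod_{i<j}(\epsilon_i-\epsilon_j).
\end{equation}
Empty products and determinants equal $1$. Since $\K_N$ is continuous
in its arguments, coinciding $\epsilon$'s or $\mu$'s are covered by
taking limits. We prove (\ref{main}) for every $L\ge0$; the condition
$L\le N$ imposed in \cite{FS} is not needed.

Much of the value of (\ref{main}) comes from the fact that $\pi_k$ and
$h_k$ together solve the Riemann--Hilbert problem of Fokas, Its and
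Kitaev \cite{FIK}. This led to universality theorems for ratios at
large $N$ \cite{SF}.

Several derivations are known. The original one uses Schur functions
to reduce the problem to the Br\'ezin--Hikami formula. Baik, Deift and
Strahov \cite{BDS} gave a proof based on the formulas of Christoffel
and Uvarov \cite{U} for rationally modified measures, and Akemann and
Pottier \cite{AP} and Berg\`ere \cite{B} used such measures in the
complex plane. Borodin and Strahov \cite{BS} treated ratios by discrete
approximation. Krattenthaler \cite{K} obtained a Hankel determinant
form of the identity by Dodgson condensation. The shortest earlier
route that we know passes through the Cauchy--Vandermonde determinant,
as in the work of Basor and Forrester \cite{BF} and of Kieburg and Guhr
\cite{KG}.

Our starting point is the familiar computation of
$\langle1/\Z(\epsilon)\rangle_H$ by partial fractions \cite{FS,BDS,AP}.
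We observe that if $\Delta^*(\he)\Delta(\hmu)$ is included in the
integrand \emph{before} expanding, this computation becomes a closed
recursion for all $M$ and $L$, with no signs or extra factors. The
recursion alone proves the theorem.

Section 2 gives the algebraic identity. In section 3 we integrate it
and work out a small example, and in section 4 we deduce (\ref{main}).
These sections use none of the results quoted above. Section 5 compares
the argument with its predecessors.

\section{A ratio of characteristic polynomials as a sum over eigenvalues}

From now on the measure $\nu$ is fixed, even if its definition involves
$N$, and the number $n$ of eigenvalues varies. For $\hx\in\mathbb{R}^n$
and $\Z(z)=\prod_{i=1}^n(z-x_i)$ define
\begin{equation}\label{W}
W_n(\hx;\he;\hmu)
=\Delta^*(\he)\Delta(\hmu)\,\Delta(\hx)^2\,
\frac{\prod_l\Z(\mu_l)}{\prod_j\Z(\epsilon_j)}
=\frac{\Delta^*(\he)\,\Delta(\hx)\,\Delta(\hx,\hmu)}
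{\prod_{i,j}(\epsilon_j-x_i)} .
\end{equation}
Here $\Delta(\hx,\hmu)=\Delta(x_1,\ldots,x_n,\mu_1,\ldots,\mu_L)$. The
first expression shows that $W_n$ is symmetric in the $x_i$. Write
$\hx^{(i)}$ for $\hx$ with $x_i$ omitted, and
$\he'=(\epsilon_1,\ldots,\epsilon_{M-1})$. Then, for $1\le M\le n$,
\begin{equation}\label{A}
W_n(\hx;\he;\hmu)=\sum_{i=1}^n
\frac{W_{n-1}(\hx^{(i)};\he';x_i,\hmu)}{\epsilon_M-x_i}.
\end{equation}
In the $i$th term the eigenvalue $x_i$ has become the first of $L+1$
numerator parameters.

To prove (\ref{A}) we may assume, by continuity, that the $x_i$ are
distinct. With $Q(z)=\prod_{j<M}(\epsilon_j-z)$ we have
\begin{align}
W_n(\hx;\he;\hmu)&=W_n(\hx;\he';\hmu)\,
\frac{Q(\epsilon_M)}{\Z(\epsilon_M)},\label{add}\\
W_{n-1}(\hx^{(i)};\he';x_i,\hmu)&=W_n(\hx;\he';\hmu)\,
\frac{Q(x_i)}{\Z'(x_i)}.\label{move}
\end{align}
The first line holds because $\Delta^*(\he)=\Delta^*(\he')Q(\epsilon_M)$.
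In the second we may take $i=n$ by symmetry, and use the last
expression in (\ref{W}). Moving $x_n$ from the end of $\hx$ to the
front of $\hmu$ leaves $\Delta(\hx,\hmu)$ unchanged, divides
$\Delta(\hx)$ by $\prod_{k<n}(x_n-x_k)=\Z'(x_n)$, and removes $Q(x_n)$
from the denominator. This gives (\ref{move}). Thus (\ref{A}) is
$W_n(\hx;\he';\hmu)$ times the partial fraction expansion
\begin{equation}\label{pf}
\frac{Q(\epsilon_M)}{\Z(\epsilon_M)}
=\sum_{i=1}^n\frac{Q(x_i)}{\Z'(x_i)}\,\frac{1}{\epsilon_M-x_i},
\end{equation}
which is valid since $\deg Q=M-1<n$.

For $M=1$ the left side of (\ref{A}) is
$W_n(\hx;\emptyset;\hmu)/\Z(\epsilon_1)$. Comparing the coefficients of
$\epsilon_1^{-n}$ at infinity gives the corresponding identity without
denominators,
\begin{equation}\label{B}
W_n(\hx;\emptyset;\hmu)=\sum_{i=1}^n
x_i^{n-1}\,W_{n-1}(\hx^{(i)};\emptyset;x_i,\hmu),\qquad n\ge1.
\end{equation}

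\section{Recursion in the size of the matrix}

Put
\begin{equation}
F_n(\he;\hmu)=\frac{1}{n!}\int W_n(\hx;\he;\hmu)\,
d\nu(x_1)\cdots d\nu(x_n),
\end{equation}
so that $F_0(\emptyset;\hmu)=\Delta(\hmu)$. As
$|\epsilon_j-x_i|\ge|\operatorname{Im}\epsilon_j|$, every term in
(\ref{A}) and (\ref{B}) is bounded by a polynomial in $\hx$, and
Fubini's theorem applies. In each identity the $n$ terms have equal
integrals. Calling the distinguished eigenvalue $t$, we obtain for
$n\ge1$
\begin{align}
F_n(\he;\hmu)&=\int F_{n-1}(\he';t,\hmu)\,\frac{d\nu(t)}{\epsilon_M-t},
\qquad 1\le M\le n,\label{RA}\\
F_n(\emptyset;\hmu)&=\int F_{n-1}(\emptyset;t,\hmu)\,t^{n-1}\,d\nu(t).
\label{RB}
\end{align}

We know what these two integrations do to an orthogonal polynomial.
The first produces its Cauchy transform, and the second is given by
orthogonality:
\begin{align}
g_k(\epsilon):=\int\pi_k(t)\,\frac{d\nu(t)}{\epsilon-t}
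&=-2\pi\ii\,h_k(\epsilon),\label{g}\\
\int\pi_k(t)\,t^{n-1}\,d\nu(t)&=c_{n-1}^2\,\delta_{k,n-1},
\qquad k\ge n-1.\label{orth}
\end{align}
For example, when $n=M=L=1$, recursion (\ref{RA}) reads
\[
F_1(\epsilon;\mu)=\int
\begin{vmatrix}\pi_0(t)&\pi_1(t)\\ \pi_0(\mu)&\pi_1(\mu)\end{vmatrix}
\frac{d\nu(t)}{\epsilon-t}
=\begin{vmatrix}g_0(\epsilon)&g_1(\epsilon)\\
\pi_0(\mu)&\pi_1(\mu)\end{vmatrix}.
\]
In the general case, too, the variable $t$ will occupy a single row.

\section{Proof of the determinant formula for $\K_N(\he,\hmu)$}

For $s\ge0$ let $D_s(\he;\hmu)$ be the determinant of order $M+L$ whose
columns are indexed by $k=s,\ldots,s+M+L-1$ and whose rows, from top to
bottom, have the entries
\[
g_k(\epsilon_1),\ \ldots,\ g_k(\epsilon_M),\
\pi_k(\mu_1),\ \ldots,\ \pi_k(\mu_L).
\]
We show by induction on $n$ that
\begin{equation}\label{claim}
F_n(\he;\hmu)=c_0^2\cdots c_{s-1}^2\,D_s(\he;\hmu),\qquad s=n-M,
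\end{equation}
for all $0\le M\le n$ and all $L\ge0$, whether or not the parameters
are distinct.

For $n=0$ we have $M=0$, and (\ref{claim}) is Vandermonde's formula
$\Delta(\hmu)=\det[\pi_{k-1}(\mu_l)]_{l,k=1}^L$, which holds for any
monic polynomials of degrees $0,\ldots,L-1$. Now let $n\ge1$.

If $M\ge1$, insert the induction hypothesis in (\ref{RA}). Passing from
$(n,M,L)$ to $(n-1,M-1,L+1)$ changes neither $s$ nor $M+L$, so the
constant and the range of columns are already the required ones. In
$D_s(\he';t,\hmu)$ the variable $t$ occurs only in row $M$. By
(\ref{g}), integration replaces the entries $\pi_k(t)$ of that row by
$g_k(\epsilon_M)$, which gives $D_s(\he;\hmu)$.

If $M=0$, insert the induction hypothesis in (\ref{RB}). The constant
is $c_0^2\cdots c_{n-2}^2$, and $t$ occurs only in the first row of
$D_{n-1}(\emptyset;t,\hmu)$. By (\ref{orth}), integration replaces that
row by $(c_{n-1}^2,0,\ldots,0)$, which gives
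$c_{n-1}^2D_n(\emptyset;\hmu)$. This completes the induction.

The case $M=L=0$ of (\ref{claim}) supplies the normalization
$Z_N/N!=c_0^2\cdots c_{N-1}^2$. Hence
\begin{equation}
\Delta^*(\he)\Delta(\hmu)\,\K_N(\he,\hmu)
=\frac{F_N(\he;\hmu)}{F_N(\emptyset;\emptyset)}
=\frac{D_{N-M}(\he;\hmu)}{c_{N-M}^2\cdots c_{N-1}^2}.
\end{equation}
Taking the factor $-2\pi\ii$ out of each of the first $M$ rows turns
$g_k$ into $h_k$ and each $1/c_j^2$ into $\gamma_j$. Formula
(\ref{main}) is proved.

\section{The recursion and the earlier derivations}

Several ingredients above are borrowed. Absorbing the numerators into
$\Delta(\hx,\hmu)$ is the standard device for products \cite{BH}. The
case $M=1$, $L=0$ of (\ref{RA}) appears in section 3 of \cite{FS}, and
with plain partial fractions in \cite{BDS,AP}. The idea of regarding
some eigenvalues as numerator parameters of a smaller ensemble is from
\cite{FS}. Finally, Baik, Deift and Strahov noted that the determinant
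in (\ref{main}) is an $M$-fold Cauchy transform of the Br\'ezin--Hikami
determinant, and used this to draw consequences from the theorem
\cite[section 3]{BDS}. Our contribution is to obtain the one-step
recursion directly, for all $M$ and $L$, and to make it the whole
proof. We have not found this argument in the literature.

Fyodorov and Strahov remove $M$ eigenvalues at once. This requires a
sum over $\binom{N}{M}$ cosets, which they derive from the
Cauchy--Littlewood formula. They then invoke the Br\'ezin--Hikami
formula, transform an auxiliary determinant, integrate a product of two
determinants, and eliminate extra powers $x^{N-M}$. Removing one
eigenvalue at a time needs only (\ref{pf}).

Baik, Deift and Strahov do lower $N$ and $M$ one step at a time, but
they absorb the remaining factors into the measure. They therefore need
formulas for the orthogonal polynomials of three families of modified
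measures and for the Cauchy transforms of one of them, and must show
that the minors by which they divide are non-zero. To keep the modified
measures positive they assume compact support and real parameters, and
finish by analytic continuation and a limit. In sections 2--4 the
measure never changes and no such minor is inverted.

The method of \cite{BF,KG}, arranged so as to give (\ref{main}) as
quickly as possible, has three stages. One proves the
Cauchy--Vandermonde evaluation
\begin{equation}\label{CV}
\frac{\Delta^*(\he)\Delta(\hx)}{\prod_{i,j}(\epsilon_j-x_i)}
=\det\left[1,\,x_i,\ldots,x_i^{N-M-1},\,
\frac{1}{\epsilon_1-x_i},\ldots,\frac{1}{\epsilon_M-x_i}\right]_{i=1}^N ,
\end{equation}
integrates it against $\Delta(\hx,\hmu)$ by an Andr\'eief formula for
determinants of unequal sizes, and reduces the resulting determinant of
order $N+L$ by means of its block structure. After division by
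$\Delta(\hx,\hmu)$, our identities (\ref{A}) and (\ref{B}) are the
expansions of (\ref{CV}) along its last column. They are thus exactly
what an inductive proof of the first stage would use. Run under the
integral sign, that same induction already yields (\ref{main}). The
second and third stages disappear, and the determinant (\ref{CV}) need
never be formed.

\section{Conclusions}

The Fyodorov--Strahov formula follows, for an arbitrary weight and all
$L\ge0$ and $0\le M\le N$, from the partial fraction expansion
(\ref{pf}), Vandermonde's formula and the linearity of a determinant in
one row. The formulas of Heine and of Br\'ezin and Hikami, and the
value of $Z_N$, are special cases of the same induction. The proof also
accounts for the shape of the answer. One starts with a Vandermonde
determinant of order $N+L$ and integrates $N$ of its rows in turn. Each
of the first $N-M$ integrations deletes a row and the lowest remaining
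column, which is why the indices begin at $N-M$. Each of the last $M$
turns a row of polynomials into a row of Cauchy transforms.

\end{document}
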